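\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\G}{{\mathcal G}}

\begin{document}

\title[Isometric embeddings of polar Grassmann graphs]
{A short proof of the classification of isometric embeddings of polar Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwiatkowski and Pankov showed that, apart from a few cases, isometric embeddings
of polar Grassmann graphs come from collinearity preserving injections of polar
spaces. We derive all their theorems from one short induction on residues of points.
The argument also covers dual polar graphs and removes a restriction on the
target graph in type $\textsf{D}_n$.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of a fixed type in a building \cite{Tits} form a {\it Grassmannian},
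which carries a natural graph structure. For the building of a polar space $\Pi$
of rank $n$ one obtains the graphs $\Gamma_k(\Pi)$, whose vertices are the
$k$-dimensional singular subspaces. The study of their automorphisms goes back
to Chow \cite{Chow}; see \cite[Section 4.6]{P-book}.

Pankov classified isometric embeddings between dual polar graphs ($k=n-1$)
in \cite{P-dual} and treated half-spin Grassmann graphs in \cite{P-half}.
Embeddings of $\Gamma_k(\Pi)$ in $\Gamma_{k'}(\Pi')$ with $k\le n-2$ are the
subject of the paper \cite{KP} by Kwiatkowski and Pankov. Their proof follows
triangles and maximal cliques through the embedding, and then constructs a chain
of maps on subspaces of dimensions $k-1,\dots,0$. The case $k=n-3$ needs an
analysis of pairs of triangles and a separate case study for type $\textsf{D}_n$.
The case $k=n-2$ is reduced to the theorem of \cite{P-dual}.

We organize the proof around {\it polar pairs}, that is, pairs of non-orthogonal
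singular subspaces with a common hyperplane. If an isometric embedding preserves
polar pairs, then so does its restriction to the subspaces through a point.
Induction therefore gives the image of this point directly, and the base of the
induction, used once more, finishes the argument (Proposition \ref{prop}).
That polar pairs are preserved is seen from their common neighbours, except in
type $\textsf{D}_n$ with $k=n-3$, where a short argument with triality is needed.

This proves all the theorems of \cite{KP}, including the metric characterization
of apartments, as well as the theorem on dual polar graphs from \cite{P-dual}.
Two assumptions made in \cite{KP} become unnecessary: $k'=n'-3$ in the case of
type $\textsf{D}_n$, $n\ge5$, $k=n-3$, and $n=n'$ in the case $k=n-2$, $k'=n'-2$.
Here $n'$ is the rank of $\Pi'$. The only results used without proof are the basic
properties of polar spaces and the existence of triality, stated in Section 2.

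Several ingredients are due to others. The distance formula, the use of vertices
at maximal distance to keep images apart, and the passage to residues of type
$\textsf{D}_4$ followed by a triality come from \cite{KP}. Lemmas \ref{lem-polar}
and \ref{lem-mu} are forms of the familiar description of pairs at distance two.
Compare \cite[proof of Proposition 3.1]{P-ap} and \cite[Section 4]{P-emb}, where
embeddings of other graphs are sorted by their effect on such pairs.
For dual polar graphs, residues of points are used in a related way in
\cite{P-dual,P-fin}.

\section{Basic notions and constructions}

\subsection{Graphs}
An {\it embedding} of graphs is an isomorphism onto an induced subgraph.
It is {\it isometric} if it preserves the path distance $d$. This is automatic
when the first graph has diameter at most $2$. We write $\mu(X,Y)$ for the
subgraph induced on the common neighbours of two vertices $X,Y$.

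\subsection{Polar spaces}
Our polar spaces are non-degenerate and of finite rank. Either all lines have at
least three points, or the space is {\it thin}: its points are $\pm1,\dots,\pm n$
and its lines are the pairs $\{i,j\}$ with $j\ne\pm i$. A polar space of rank $1$
is a set of at least two points with no lines. Dimensions are projective, so
$\dim\emptyset=-1$.

Let $\Pi$ be a polar space of rank $n$ with point set $P$. We write $p\perp q$
if the points $p,q$ are equal or collinear. Sets $X,Y$ are {\it orthogonal},
$X\perp Y$, if $x\perp y$ for all $x\in X$, $y\in Y$. A {\it frame} is a set of
$2n$ points in which each point $p$ is non-collinear to exactly one other
point $p^*$. The space has type $\textsf{D}_n$ if each $(n-2)$-dimensional singular
subspace lies in exactly two maximal ones. Otherwise each lies in at least three,
and the type is $\textsf{C}_n$. We use the following standard facts
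\cite{BC,P-book,Tits}.

\begin{enumerate}
\item[(F1)] If $X\perp Y$, then $\langle X\rangle\perp\langle Y\rangle$ for the
spanned subspaces. The subspaces of a singular subspace obey the dimension formula
of projective geometry.
\item[(F2)] Any two singular subspaces are spanned by subsets $A,B$ of one frame.
Their dimensions are $|A|-1$ and $|B|-1$, their intersection is
$\langle A\cap B\rangle$, and the points of $\langle A\rangle$ orthogonal to
$\langle B\rangle$ form $\langle A\setminus B^*\rangle$.
\item[(F3)] For a non-maximal singular subspace $S$, the singular subspaces
containing $S$ are the singular subspaces of a polar space $\Pi_S$, the
{\it residue} of $S$, with the same orthogonality relation. It has rank
$n-\dim S-1$ and the same type ($\textsf{C}$ or $\textsf{D}$) as $\Pi$.
\item[(F4)] If $n\ge2$ and $p\not\perp q$, then the points collinear to both
$p$ and $q$ form a polar space isomorphic to $\Pi_p$.
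\end{enumerate}

\subsection{Polar Grassmannians}
For $0\le k\le n-1$, let $\G_k(\Pi)$ be the set of $k$-dimensional singular
subspaces, and let $[S\rangle_k$ consist of those containing $S$.
For $X,Y\in\G_k(\Pi)$ put
$$\delta(X,Y)=k-\dim(X\cap Y).$$
We call $X,Y$ a {\it polar pair} if $\delta(X,Y)=1$ and $X\not\perp Y$.

The graph $\Gamma_k(\Pi)$ has vertex set $\G_k(\Pi)$. For $k\le n-2$, its edges
are the pairs with $\delta(X,Y)=1$ and $X\perp Y$. For $k=n-1$, its edges are all
pairs with $\delta(X,Y)=1$, and these are exactly the polar pairs.
If $\Pi$ is thin, the graph is denoted by $\Gamma_k(n)$.
An {\it apartment} of $\G_k(\Pi)$ consists of all elements spanned by subsets of
a fixed frame.

\subsection{Distance in polar Grassmann graphs}
We include a proof of the distance formula of \cite[Subsection 2.4]{KP}.

\begin{lemma}\label{lem-dist}
Let $X,Y\in\G_k(\Pi)$ be distinct. If $k\le n-2$ and no point of $X\setminus Y$
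is orthogonal to $Y$, then $d(X,Y)=\delta(X,Y)+1$.
Otherwise $d(X,Y)=\delta(X,Y)$.
\end{lemma}

\begin{proof}
Along an edge, $\delta(\cdot,Y)$ changes by at most $1$, so $d\ge\delta$.
Let $X,Y$ be spanned by subsets $A,B$ of a frame; then $\delta=|A\setminus B|$.
If $k=n-1$, replacing the points $a\in A\setminus B$ by $a^*$ one at a time gives
a path of length $\delta$.

Let $k\le n-2$. Since $|A\cap B^*|=|B\cap A^*|$, there is $a\in A\setminus B$
with $a\perp Y$ if and only if there is $b\in B\setminus A$ with $b\perp X$.
Suppose they exist. Replace a point of $A\setminus B$ by $b$, keeping $a$ if
$\delta\ge2$. This gives a neighbour of $X$ with smaller $\delta$, and $d=\delta$
by induction.

Suppose they do not exist. By (F2), no point of $Y\setminus X$ is orthogonal to
$X$. So no neighbour of $X$ contains such a point, and $d\ge\delta+1$.
Here $B\subset A\cup A^*$, and as $k+1<n$ there is a frame point
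$c\notin A\cup A^*$. Replacing a point of $A\setminus B$ by $c$ gives a neighbour
of $X$ with the same $\delta$, to which the previous case applies with $a=c$.
\end{proof}

Thus $\Gamma_k(\Pi)$ is connected, and has diameter $k+2$ if $k\le n-2$.
Also, for $\dim S<k$ the identification of $\G_{k-\dim S-1}(\Pi_S)$ with
$[S\rangle_k$ preserves $\delta$, $\perp$ and $d$.

\subsection{Triality}
Let $\Pi$ have type $\textsf{D}_4$. Its maximal singular subspaces fall into two
classes $\G_+,\G_-$, and each plane lies in one member of each class.
Call members of different classes incident if they share a plane; other incidences
are inclusions. There is an incidence preserving permutation $\tau$ of
$P\cup\G_1(\Pi)\cup\G_+\cup\G_-$ which preserves $\G_1(\Pi)$ and permutes the other
three sets cyclically. This is the classical {\it triality} \cite{Tits-tri,Tits};
in the thin case it is given by a symmetry of the Coxeter diagram.

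A {\it top} $\langle U]$ is the set of lines in a plane $U$.
A {\it star} $[p,M]$ is the set of lines through a point $p$ in a maximal singular
subspace $M\ni p$. Tops and stars are the sets of lines incident with an incident
pair from $\G_+\times\G_-$ and from $P\times\G_\pm$, respectively.
Two lines are adjacent exactly when they lie in a common top or star.
Hence $\tau$ is an automorphism of $\Gamma_1(\Pi)$, and it has two further properties:
\begin{enumerate}
\item[(T1)] every star is the image of a top under $\tau$ or $\tau^{-1}$;
\item[(T2)] both $\tau$ and $\tau^{-1}$ send lines with a common point to lines in
a common maximal singular subspace, hence to orthogonal lines.
\end{enumerate}

\section{Main results}

Let $\Pi,\Pi'$ be polar spaces of ranks $n,n'$, possibly thin, and let $f$ be an
isometric embedding of $\Gamma_k(\Pi)$ in $\Gamma_{k'}(\Pi')$.
An injection $\varphi$ between the point sets of polar spaces is
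{\it collinearity preserving} if
$p\perp q\Leftrightarrow\varphi(p)\perp\varphi(q)$.
We say that $f$ is {\it standard} if there are a $(k'-k-1)$-dimensional singular
subspace $S$ of $\Pi'$ and a collinearity preserving injection $\varphi$ of $\Pi$
to $\Pi'_S$ such that
$$f(X)=\langle\,\varphi(p):p\in X\,\rangle\qquad\mbox{for all }X\in\G_k(\Pi).$$
In this case $f$ preserves orthogonality, its image lies in $[S\rangle_{k'}$, and
$$k\le k',\qquad n-k\le n'-k'.$$
For the last inequality, take mutually collinear points $p_1,\dots,p_n$ of a frame.
The point $\varphi(p_i^*)$ is collinear to $\varphi(p_j)$ exactly when $j\ne i$.
So the $\varphi(p_i)$ are independent, and the rank $n'-k'+k$ of $\Pi'_S$ is at
least $n$.

\begin{theorem}\label{th1}
If $k\le n-4$, or if $k=n-3$ and $\Pi$ has type $\textsf{C}_n$,
then $f$ is standard.
\end{theorem}

\begin{theorem}\label{th2}
Let $\Pi$ have type $\textsf{D}_n$ and let $k=n-3$.
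If $n=4$, then $fg$ is standard for some $g\in\{{\rm id},\tau,\tau^{-1}\}$.
If $n\ge5$, then $f$ is standard.
\end{theorem}

\begin{theorem}\label{th3}
If $n-k=n'-k'\le2$, then $f$ is standard.
\end{theorem}

Theorems \ref{th1} and \ref{th2} assume nothing about $n'$ and $k'$. Together they
contain Proposition 1 and Theorems 1 and 2 of \cite{KP}.
Theorem \ref{th3} contains \cite[Theorem 3]{KP} and \cite[Theorem 3]{P-dual}.

\begin{cor}[\cite{KP,P-dual}]
If $\Pi$ has rank $n$, then every isometric embedding of $\Gamma_k(n)$ in
$\Gamma_k(\Pi)$ has an apartment as its image.
\end{cor}

\begin{proof}
For $k=0$ this is the definition of a frame. For $k\ge1$ one of the theorems applies,
with $S=\emptyset$, and the automorphism $g$ does not affect the image.
The map $\varphi$ takes the $2n$ points of the thin space to a frame, and the image
of the embedding is the apartment of this frame.
\end{proof}

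\section{Proof of Theorems \ref{th1} and \ref{th3}}

\subsection{Common neighbours}

\begin{lemma}\label{lem-polar}
Let $X,Y\in\G_k(\Pi)$ be a polar pair.
\begin{enumerate}
\item[{\rm(1)}] No point of $X\setminus Y$ is collinear to a point of $Y\setminus X$.
\item[{\rm(2)}] If $Z\in\G_k(\Pi)$ satisfies $\delta(Z,X)\le1$ and
$\delta(Z,Y)\le1$, then $Z\supset X\cap Y$.
\item[{\rm(3)}] If $k\le n-2$, then $\mu(X,Y)$ is isomorphic to the collinearity
graph of $\Pi_X$. In particular, it has at least two vertices, and it has an edge
if $k\le n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=X\cap Y$. For $x\in X\setminus Y$ and $y\in Y\setminus X$ we have
$X=\langle S,x\rangle$ and $Y=\langle S,y\rangle$, so $x\perp y$ would give
$X\perp Y$. This proves (1). If $Z$ in (2) did not contain $S$, it would meet both
$X\setminus S$ and $Y\setminus S$, contrary to (1). By (2), the common neighbours
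of $X,Y$ are the points of $\Pi_S$ collinear to both, so (3) follows from (F4).
\end{proof}

\begin{lemma}\label{lem-mu}
Let $k\le n-2$, and let $X,Y\in\G_k(\Pi)$ be distinct non-adjacent vertices with
at least two common neighbours. If $X,Y$ is not a polar pair, then $X\perp Y$,
$k\le n-3$, and in every induced subgraph of $\mu(X,Y)$ each vertex lies in at most
two maximal cliques.
\end{lemma}

\begin{proof}
Here $\delta(X,Y)=2$. So a common neighbour $Z$ is spanned by its two distinct
hyperplanes $Z\cap X$ and $Z\cap Y$, which we call its coordinates.
Two common neighbours differ in some coordinate, say the first. Their first
coordinates then span $X$ and are orthogonal to $Y$. Hence $X\perp Y$, and
$\langle X,Y\rangle$ is singular of dimension $k+2\le n-1$.

Two common neighbours which share a coordinate are adjacent. If they share none,
they span $\langle X,Y\rangle$ and are not adjacent. Thus on every clique of
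$\mu(X,Y)$ one of the two coordinates is constant, and the last assertion follows.
\end{proof}

\subsection{Embeddings preserving polar pairs}

\begin{prop}\label{prop}
Suppose that either $k\le n-2$ and $k'\le n'-2$, or $k=n-1$ and $k'=n'-1$.
If $f$ sends polar pairs to polar pairs, then $f$ is standard.
\end{prop}

\begin{proof}
We use induction on $k$. Let $k=0$. Any two distinct points form an edge or a polar
pair, so $\delta(f(x),f(y))\le1$ for all $x,y\in P$. Fix non-collinear points $p,q$
and put $S=f(p)\cap f(q)$. By Lemma \ref{lem-polar}(2), every $f(x)$ contains $S$.
So $f$ is an injection of $\Pi$ to $\Pi'_S$. It preserves non-collinearity by
hypothesis. Distinct collinear points exist only if $n\ge2$; then $k'\le n'-2$,
and their images are adjacent, hence orthogonal.

Let $k\ge1$ and put $m=k'-k$. For each point $p$, the restriction of $f$ to
$[p\rangle_k$ is an isometric embedding of $\Gamma_{k-1}(\Pi_p)$ satisfying our
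hypotheses. By induction, there is an $m$-dimensional singular subspace $\varphi(p)$
contained in $f(X)$ for all $X\ni p$. We claim that for $Y\in\G_k(\Pi)$
\begin{equation}\label{key}
p\not\perp Y\ \Longrightarrow\ \varphi(p)\not\subset f(Y).
\end{equation}
Take a frame containing $p$ and a set $B$ which spans $Y$. Then $p^*\in B$, so
$X=\langle B^*\rangle$ contains $p$. By Lemma \ref{lem-dist}, $d(X,Y)$ is $k+2$ if
$k\le n-2$, and $k+1$ if $k=n-1$. In both cases the same lemma in $\Pi'$ gives
$\delta(f(X),f(Y))\ge k+1$, that is, $\dim(f(X)\cap f(Y))<m$.
Since $\varphi(p)\subset f(X)$, this proves \eqref{key}.
It also shows that $m\ge0$. Note that $m\le k'-1\le n'-2$.

{\it Collinear points.}
Let $p_0,\dots,p_k$ span $X\in\G_k(\Pi)$, and put
$W_i=\langle\varphi(p_0),\dots,\varphi(p_i)\rangle$.
For $1\le i\le k$ there is $Y\in\G_k(\Pi)$ containing $p_0,\dots,p_{i-1}$ with
$p_i\not\perp Y$: apply (F2) to $\langle p_0,\dots,p_{i-1}\rangle$ and $p_i$, and
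extend $\langle p_0,\dots,p_{i-1},p_i^*\rangle$ to dimension $k$.
Then $W_{i-1}\subset f(Y)$, so \eqref{key} yields
$$W_0\subsetneq W_1\subsetneq\dots\subsetneq W_k\subset f(X).$$
As $\dim W_0=m$ and $\dim f(X)=m+k$, we get $\dim W_i=m+i$ for all $i$.
For $i=k$ this says that $f(X)$ is spanned by the $\varphi(p)$, $p\in X$.
For $i=1$ it says that $\varphi$ sends distinct collinear points to adjacent
vertices of $\Gamma_m(\Pi')$.

{\it Non-collinear points.}
Let $p\not\perp q$. A frame through $p$ and $q$ provides a polar pair $X\ni p$,
$Y\ni q$ in $\G_k(\Pi)$. By \eqref{key}, $\varphi(p)$ meets $f(X)\setminus f(Y)$
and $\varphi(q)$ meets $f(Y)\setminus f(X)$. Since $f(X),f(Y)$ is a polar pair,
Lemma \ref{lem-polar}(1) gives $\varphi(p)\not\perp\varphi(q)$.
Thus $\varphi$ is an embedding of $\Gamma_0(\Pi)$ in $\Gamma_m(\Pi')$, and it is
isometric because $\Gamma_0(\Pi)$ has diameter $2$. The points $p,q$ have at least
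two common neighbours, hence so do $\varphi(p),\varphi(q)$.
By Lemma \ref{lem-mu}, the latter form a polar pair.

The case $k=0$ now applies to $\varphi$. It shows that $\varphi$ is a collinearity
preserving injection of $\Pi$ to $\Pi'_S$ for some $S$ of dimension $m-1$.
So $f$ is standard.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
If $n-k=1$, then the polar pairs are the edges in both graphs.
If $n-k=2$, then the image of a polar pair consists of non-adjacent vertices with
at least two common neighbours. As $k'=n'-2$, it is a polar pair by
Lemma \ref{lem-mu}. In both cases Proposition \ref{prop} applies. \qed

\subsection{Proof of Theorem \ref{th1}}
First we show that, for either type of $\Pi$,
\begin{equation}\label{nonmax}
k\le n-3\ \Longrightarrow\ k'\le n'-2.
\end{equation}
A polar pair $X,Y\in\G_k(\Pi)$ has two adjacent common neighbours $Z,W$.
If $k'=n'-1$, then $f(Z),f(W)$ is a polar pair. By Lemma \ref{lem-polar}(2), both
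$f(X)$ and $f(Y)$ contain $f(Z)\cap f(W)$, so they are adjacent.
This contradiction proves \eqref{nonmax}.

Now let $X,Y$ be any polar pair. Under the hypotheses of the theorem, $\Pi_X$ has
rank at least $3$ or has type $\textsf{C}_2$. In either case each of its points lies
in at least three maximal singular subspaces; in the first case a frame through the
point provides four. By Lemma \ref{lem-polar}(3), each vertex of $\mu(X,Y)$ lies in
at least three maximal cliques of this graph. But $f$ identifies $\mu(X,Y)$ with an
induced subgraph of $\mu(f(X),f(Y))$. So $f(X),f(Y)$ is a polar pair by
Lemma \ref{lem-mu}, and Proposition \ref{prop} applies. \qed

\section{Proof of Theorem \ref{th2}}

In this section $\Pi$ has type $\textsf{D}_n$ and $k=n-3$.
By \eqref{nonmax}, $k'\le n'-2$.

\subsection{The case $n=4$}
In view of Proposition \ref{prop}, it suffices to prove the following.

\begin{lemma}\label{lem-D4}
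If $n=4$, then $fg$ sends polar pairs to polar pairs for some
$g\in\{{\rm id},\tau,\tau^{-1}\}$.
\end{lemma}

\begin{proof}
Call a clique $C$ of $\Gamma_1(\Pi)$ {\it centred} if the members of $f(C)$ have a
common hyperplane. Suppose that $C$ is not centred, and let $X,Y\in C$ be distinct.
Then all members of $f(C)$ lie in the $(k'+1)$-dimensional singular subspace
$\langle f(X),f(Y)\rangle$. Indeed, a member $Z'$ not containing $f(X)\cap f(Y)$ is
spanned by its intersections with $f(X)$ and $f(Y)$. Such a $Z'$ exists, and a member
containing $f(X)\cap f(Y)$ is spanned by this subspace and its intersection with $Z'$.

Consequently, the union of two non-centred cliques with a common edge is a clique.
For a point, a plane and a maximal singular subspace $p\in U\subset M$, the star
$[p,M]$ and the top $\langle U]$ share an edge, while their union contains two
disjoint lines. Hence
\begin{equation}\label{one}
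\mbox{at least one of $[p,M]$ and $\langle U]$ is centred.}
\end{equation}

{\it If some top $\langle U]$ is not centred, then all stars are centred.}
To see this, let $V$ be a neighbour of $U$ in $\Gamma_2(\Pi)$, and put $L=U\cap V$,
$M=\langle U,V\rangle$. By \eqref{one}, for each $p\in L$ the images of the lines in
$[p,M]$ have a common hyperplane $s(p)$. Every line $X\ne L$ of $U$ or $V$ meets $L$
in a point $p$, and then $f(X)\cap f(L)=s(p)$. Each of the two planes contains such
a line for every $p\in L$. So each of $\langle U]$ and $\langle V]$ is centred
exactly when $s$ is constant on $L$. Therefore $\langle V]$ is not centred.
Since $\Gamma_2(\Pi)$ is connected, no top is centred, and by \eqref{one} every
star is.

If some star is not centred, then by (T1) some top is not centred for $f\tau$ or
for $f\tau^{-1}$. So, after replacing $f$ by a suitable $fg$, we may assume that all
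stars are centred. Let $X,Y$ be a polar pair with adjacent common neighbours $Z,W$.
All four lines pass through the point $X\cap Y$, so each of the triples $X,Z,W$ and
$Y,Z,W$ lies in a star. Hence $f(X)$ and $f(Y)$ both contain $f(Z)\cap f(W)$.
Being distinct and non-adjacent, they form a polar pair.
\end{proof}

\subsection{The case $n\ge5$}
Call $T\in\G_{n-5}(\Pi)$ {\it twisted} if $[T\rangle_k$ contains a polar pair whose
image is not a polar pair. Every polar pair lies in some $[T\rangle_k$, so by
Proposition \ref{prop} it suffices to show that no $T$ is twisted.

Suppose that $T$ is twisted. The restriction $f_T$ of $f$ to $[T\rangle_k$ is an
isometric embedding of $\Gamma_1(\Pi_T)$, and $\Pi_T$ has type $\textsf{D}_4$.
Take $g$ as in Lemma \ref{lem-D4} for $f_T$. Then $g\ne{\rm id}$, and $f_Tg$ is
standard. So all images of elements of $[T\rangle_k$ contain one
$(k'-2)$-dimensional subspace $T'$. For any polar pair $X,Y\in[T\rangle_k$ we have
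$g^{-1}(X)\perp g^{-1}(Y)$ by (T2), and $f_Tg$ preserves orthogonality.
Thus $f(X)$ and $f(Y)$ are orthogonal. They are also distinct and non-adjacent,
so $\delta(f(X),f(Y))\ge2$. Therefore
\begin{equation}\label{twist}
f(X)\cap f(Y)=T'\qquad\mbox{for every polar pair }X,Y\in[T\rangle_k.
\end{equation}

Let $T_1$ be a neighbour of $T$ in $\Gamma_{n-5}(\Pi)$. The subspace
$\langle T,T_1\rangle$ has dimension $k-1$, so it is the intersection of some polar
pair. This pair lies in both $[T\rangle_k$ and $[T_1\rangle_k$.
By \eqref{twist}, $T_1$ is twisted and $T_1'=T'$. Since $\Gamma_{n-5}(\Pi)$ is
connected, every element of the image of $f$ contains $T'$.
By Lemma \ref{lem-dist}, all distances in the image are then at most $3$.
This is impossible, because $\Gamma_k(\Pi)$ has diameter $k+2=n-1\ge4$. \qed

\end{document}
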